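\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Fibres of Unequal Length and New Kissing Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The largest published kissing configurations in dimensions 44 and 45
consist of equally long projections of minimal vectors of an extremal
48-dimensional lattice. We show that projections of different lengths
can be combined. Ten fibres of a rank-four section give
$K(44)\ge4506580$, an increase of about $8.5\%$, and four fibres of a
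rank-three section give $K(45)\ge7392920$. The new counts are proved by
spherical-design moments. Tilting the pure tails of the antipodal block
lift gives smaller gains in dimensions 51--55, and attaching tails to
the fibres of a binary code improves dimensions 37 and 38. Altogether,
eight of the nineteen bounds of Yang et al.\ are raised above the best
values published to date, and dimension 44 is added.
\end{abstract}
\maketitle

\section{Introduction}

How many equal balls can touch one more ball of the same size? The
question goes back to Newton and Gregory, and has been answered only in
dimensions $1,2,3,4,8$ and $24$. Elsewhere the lower bounds come mostly
from lattices and codes~\cite{splag}. Near dimension 48 they come from
the $52416000$ minimal vectors of an extremal even unimodular lattice,
which are cut or projected to reach lower dimensions and lifted to reach
higher ones.

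This range changed quickly in 2026. Dorofeev, Sun and Wang~\cite{dsw}
counted the contacts of cross-sections and antipode packings in
dimensions 40--47. Yang et al.~\cite{yang} then gave new bounds in
nineteen dimensions between 25 and 55. Lin~\cite{lin} and
Kamenetsky~\cite{kam} improved fourteen of those by finding larger
finite inputs for the same constructions.

Here we change the constructions. The main observation is that a
kissing configuration constrains only angles. Its points may therefore
be taken from several spheres and rescaled separately. This admits
projected fibres that are not contacts of any antipode packing built on
the equal-length fibres, and it changes which section is best.

\subsection{Main results}

A \emph{kissing configuration} is a set of unit vectors whose distinct
members have inner product at most $1/2$. The largest size of one in
$\R^d$ is $K(d)$.

\begin{theorem}\label{thm:main}
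The inequality $K(d)\ge N_d$ holds in each row of Table~\ref{tab:main}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The new bounds, those of \cite[Theorem 1.1]{yang}, and the best
published values that we know.}\label{tab:main}
\begin{tabular}{rrrrrl}\toprule
$d$&$N_d$&Yang et al.&Best published&Increase&Source\\\midrule
44&4506580&--&4153600&352980&\cite{dsw}\\
45&7392920&7380090&7380090&12830&\cite{yang}\\\midrule
51&52502326&52500930&52502324&2&\cite{kam}\\
52&52588578&52585772&52588576&2&\cite{kam}\\
53&52703418&52698696&52703384&34&\cite{kam}\\
54&52932472&52923774&52932310&162&\cite{kam}\\
55&53316532&53301140&53316308&224&\cite{kam}\\\midrule
37&508008&498024&499816&8192&\cite{lin}\\
38&652028&591900&605322&46706&\cite{lin}\\\bottomrule
\end{tabular}
\end{table}

\subsection{Relation to earlier constructions}

Projection of several fibres is the antipode construction of Conway and
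Sloane~\cite{antipode}. Chen et al.~\cite{chen} applied it to sections
of nonminimal determinant, and \cite{dsw} drew kissing numbers from it.
The three-fibre configuration in dimension 45 is due to \cite{dsw} and
\cite{yang}; we add a fourth fibre and count it. The previous value in
dimension 44 belongs to the complement of $\sqrt3D_4$. Counting fibres
through a finite signature domain and a dual certificate is the method
of \cite[Sections 9--10]{yang}. Our certificate also uses bijections
between boundary fibres.

The block lift is \cite[Theorem 2.5]{yang}, which builds on the liftings
of Cohn et al.~\cite{cjkt}. We use Kamenetsky's blocks unchanged.
Takhanov and Yun~\cite{ty} exploited slack in lifted Leech
configurations to insert points in dimensions 25--31. In dimensions 37
and 38 we keep the two sparse layers of Edel, Rains and
Sloane~\cite{ers}, with Lin's supports. Our dense layer extends the code
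shortening of Zinov'ev and Litsyn~\cite{zl} from one Hamming ball to
several.

\subsection{Notation and organization}

The \emph{norm} of a lattice vector is its squared length. Throughout,
$\Lambda$ is an even unimodular lattice of rank 48 and minimum 6, and
$X$ is its set of minimal vectors. Section~\ref{sec:fibres} gives the
projection criterion and the moment identities.
Sections~\ref{sec:45} and~\ref{sec:44} apply them in dimensions 45 and
44. Sections~\ref{sec:tails} and~\ref{sec:codes} treat the lifts and the
codes. Section~\ref{sec:inputs} lists the cited inputs and the cases
left open. The appendix contains the certificate for dimension 44.

\section{Projected fibres and extreme layers}\label{sec:fibres}

Fix a sublattice $M\subset\Lambda$ of rank $k$. For $p$ in its real span,
let $f(p)$ count the $x\in X$ whose orthogonal projection to that span
is $p$.

\begin{theorem}[Unequal-fibre criterion]\label{thm:fibres}
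Let $C$ be a finite set of vectors of norm less than $6$ in the span of
$M$. Suppose that distinct $p,p'\in C$ satisfy
\begin{equation}\label{eq:criterion}
 6-2\ip p{p'}\le\sqrt{(6-|p|^2)(6-|p'|^2)}.
\end{equation}
Then $K(48-k)\ge\sum_{p\in C}f(p)$.
\end{theorem}
\begin{proof}
Inequality \eqref{eq:criterion} also holds when $p=p'$. Let $x\ne x'$ in
$X$ project to $p,p'\in C$. Since $\ip x{x'}\le3$,
\[
 \ip{x-p}{x'-p'}\le3-\ip p{p'}\le\tfrac12|x-p|\,|x'-p'|.
\]
The unit vectors $(x-p)/|x-p|$ in $M^\perp$ are therefore distinct and
form a kissing configuration.
\end{proof}

The set $X$ has $52416000$ elements~\cite{splag} and is a spherical
11-design by Venkov's theorem~\cite{venkov}. Let $\E$ denote expectation
for a standard Gaussian vector in $\R^{48}$. For a homogeneous
polynomial $g$ of degree $2l\le10$, the design property reads
\begin{equation}\label{eq:moments}
 \sum_{x\in X}g(x)=\mu_l\,\E g,\qquad
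 \mu_l=\frac{52416000\cdot6^l}{48\cdot50\cdots(46+2l)}.
\end{equation}
Thus $(\mu_0,\dots,\mu_5)=(52416000,6552000,786240,90720,10080,1080)$.

\begin{lemma}[Extreme layers]\label{lem:layers}
Let $w\in\Lambda$ have norm $2m>0$, and put $A_w=\{x\in X:\ip xw=m\}$.
\begin{enumerate}
\item Every $x\in X\setminus\{\pm w\}$ has $|\ip xw|\le m$, and
$x\mapsto x-w$ is a bijection from $A_w$ to $A_{-w}$.
\item Let $g$ be homogeneous of degree $2l$ and depend only on the
component in $w^\perp$. If $m+l\le5$, then $\sum_{A_w}g=c_{m,l}\,\E g$,
where
\[
 c_{3,0}=36848,\quad c_{3,1}=3528,\quad c_{3,2}=324,\quad
 c_{4,0}=2256,\quad c_{4,1}=192,\quad c_{5,0}=100.
\]
\item If $m=6$, then $|A_w|\le94$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows by expanding $|x\pm w|^2$.

For (2), apply \eqref{eq:moments} to
$g(x)\prod_{j=0}^{m-1}(\ip xw^2-j^2)$, using
$\E(\ip xw^{2i}g)=(2i-1)!!\,(2m)^i\,\E g$. The layers $A_{\pm w}$ together
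contribute $(2m)!\sum_{A_w}g$. No other vector contributes, except that
$\pm w$ contribute $40320$ each when $(m,l)=(3,0)$. This gives the six
constants. The case $m=4$ also appears in \cite[Proposition 10.3]{yang}.

In (3), the vectors $x-w/2$ are nonzero, lie in a 47-dimensional space,
and have nonpositive mutual products. There are at most $2\cdot47$ such
vectors~\cite{rankin}.
\end{proof}

\section{A fourth fibre in dimension 45}\label{sec:45}

Let $t_1,t_2,t_3\in\Lambda$ have Gram matrix $8I-2J$, where $J$ is the
all-one matrix. Label a fibre by its \emph{signature}
$y=(\ip x{t_i})_i$. The projections with signatures $y,y'$ have inner
product $y^{\mathsf T}(I+J)y'/8$.

We use two results of \cite[Theorem 10.2 and Corollary 10.5]{yang}.
Every such ordered triple satisfies
\begin{equation}\label{eq:yang}
 f(1,0,0)+f(0,1,0)+f(0,0,1)=7377408+9m,\qquad m=f(-2,-2,3),
\end{equation}
and there is a lattice $\Lambda$ containing a triple with $m=298$.

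\begin{theorem}\label{thm:45}
Every such triple has $f(1,1,1)=11936+3m$, and $K(45)\ge7389344+12m$.
In particular, $K(45)\ge7392920$.
\end{theorem}
\begin{proof}
The three projections in \eqref{eq:yang} have norm $1/4$ and mutual
product $1/8$, so they satisfy \eqref{eq:criterion} with equality. The
projection with signature $(1,1,1)$ has norm $3/2$ and product $1/2$
with each of them. Since $5^2<\frac92\cdot\frac{23}4$,
Theorem~\ref{thm:fibres} applies to all four fibres.

The vector $s=t_1+t_2+t_3$ has norm 6. On $A_s$ put
$z_i=y_i-1=\ip x{t_i-s/3}$. Each $t_i-s/3$ is perpendicular to $s$ and
has norm $16/3$. We have $z_1+z_2+z_3=0$.
Lemma~\ref{lem:layers}(1) gives $y_i\le3$ and $y_j+y_k\le4$, whence
$|z_i|\le2$. Thus $\nu=\frac12\sum z_i^2$ lies in $\{0,1,3,4\}$, and
$\nu^2=\frac12\sum z_i^4$. By Lemma~\ref{lem:layers}(2), the sums of
$1,\nu,\nu^2$ over $A_s$ are $36848$, $28224$ and $41472$. Hence
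\[
 f(1,1,1)-\tfrac12\#\{x\in A_s:\nu=3\}
 =\sum_{A_s}(1-\nu)(1-\nu/4)=11936.
\]

The six signatures with $\nu=3$ are the permutations of $(2,2,-1)$ and
$(0,0,3)$. The map $x\mapsto s-x$ exchanges these two types, and
$x\mapsto x-t_1-t_2$ gives $f(2,2,-1)=f(-2,-2,3)$. The left side of
\eqref{eq:yang} does not depend on the order of the $t_i$, so all six
fibres have size $m$. This proves the formula for $f(1,1,1)$. Adding
\eqref{eq:yang} gives the bound.
\end{proof}

\section{A moment-certified projection in dimension 44}\label{sec:44}

\subsection{The section}

We need $t_1,\dots,t_5\in\Lambda$ with sum zero and Gram matrix
\begin{equation}\label{eq:gram}
 \begin{pmatrix}
 6&-1&-1&-2&-2\\-1&6&-1&-2&-2\\-1&-1&6&-2&-2\\
 -2&-2&-2&8&-2\\-2&-2&-2&-2&8
 \end{pmatrix}.
\end{equation}
They span a lattice of rank four and determinant 980. We construct them
from the odd Leech lattice~\cite[Chapter 17]{splag}. With $\mathcal G$
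the binary Golay code, this is the unimodular lattice
\[
 O=\Bigl\{\tfrac1{\sqrt8}(\epsilon\mathbf1+2c):\ \epsilon\in\{0,1\},\
 c\in\Z^{24},\ c\bmod2\in\mathcal G,\
 \textstyle\sum_ic_i\equiv0\pmod4\Bigr\}.
\]

\begin{lemma}\label{lem:odd}
If $b\in O$ has norm congruent to $3$ modulo $4$, then $b+2O$ contains a
vector of norm $3$ or $7$.
\end{lemma}
\begin{proof}
Vectors of odd norm have $\epsilon=1$. Changing signs on a Golay word is
an automorphism of $O$, so we may assume $b=(\mathbf1-4z)/\sqrt8$ with
$z\in\Z^{24}$ and $\sum z_i$ even. Then $|b|^2=3+\sum(2z_i^2-z_i)$.

Within $b+2O$ we may add to $z$ any Golay word, read as a $0/1$ vector,
and any element of $2D_{24}$. The Golay code has covering radius four.
We can therefore reduce the nonzero entries of $z$ to one of
\[
 (\,),\quad(2),\quad(1,1),\quad(-1,1),\quad(1,1,1,1),\quad(-1,1,1,1).
\]
The corresponding norms are $3,9,5,7,7,9$. The norm is constant modulo 4
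on $b+2O$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:exists}
Some extremal lattice $\Lambda$ contains vectors with Gram matrix
\eqref{eq:gram}.
\end{proposition}
\begin{proof}
Nebe~\cite[Section 4]{nebe} proves that the two eigenlattices of an
involution $\rho\ne-1$ of an extremal lattice of rank 48 are both
isometric to $\sqrt2\Lambda_{24}$ or both to $\sqrt2O$, where
$\Lambda_{24}$ is the Leech lattice, and that both cases occur. Take the
second case, with eigenlattices $\sqrt2O_+$ and $\sqrt2O_-$.

In $O_+$ let $u_1=\mathbf1/\sqrt8$ and $u_4=(-4,-4,0,\dots,0)/\sqrt8$.
Choose an octad containing the first coordinate but not the second. Let
$\sqrt8u_5$ be supported on it, with entry $2$ at the first coordinate
and at one other, and entry $-2$ at the remaining six. These three
vectors have norms $3,4,4$ and mutual products $-1$. Their sum $a$ has
norm 5 and products $1,2,2$ with them.

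The eigenlattices are primitive and $\Lambda$ is unimodular, so $\Lambda$
projects onto each dual $O_\pm/\sqrt2$. Hence $(a+b)/\sqrt2\in\Lambda$
for all $b$ in some coset of $2O_-$ in $O_-$. Evenness of $\Lambda$ gives
$|b|^2\equiv3\pmod4$, and its minimum excludes $|b|^2=3$. By
Lemma~\ref{lem:odd} we may take $|b|^2=7$. Put $t_i=\sqrt2u_i$ for
$i=1,4,5$, and
\[
 t_2=-(a+b)/\sqrt2,\qquad t_3=\rho t_2=-(a-b)/\sqrt2.
\]
These vectors have sum zero and the required products.
\end{proof}

\subsection{Ten compatible fibres}

For a signature $y=(\ip x{t_i})_{i=1}^5$, whose entries sum to zero, put
\[
 \sigma=y_1+y_2+y_3,\qquad v=y_4-y_5.
\]
We also write $y=(y_1y_2y_3;v)$, with a bar for a minus sign. Note that
$v\equiv\sigma\pmod2$. The vector $t_4-t_5$ has norm 20 and is
perpendicular to $t_1,t_2,t_3$. Inverting $7I-J$ gives, for the
projections with signatures $y,y'$,
\begin{equation}\label{eq:form}
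 140\ip p{p'}=20(y_1y_1'+y_2y_2'+y_3y_3')+5\sigma\sigma'+7vv'.
\end{equation}
Let $C$ consist of the ten signatures with
\[
 y_1\in\{1,2\},\qquad y_2,y_3,y_4,y_5\in\{0,-1\}.
\]

\begin{lemma}\label{lem:ten}
The set $C$ satisfies the hypotheses of Theorem~\ref{thm:fibres}.
\end{lemma}
\begin{proof}
For $2\le j\le5$, let $p_j$ have $y_1=1$ and $y_j=-1$. Then $C$ consists
of the $p_j$ and the six sums $p_i+p_j$ with $i<j$. In units of $1/140$,
the norms of $p_2,p_3,p_4,p_5$ are $40,40,32,32$. Their mutual products
are 20, except that $\ip{p_4}{p_5}=18$. The sums have norm at most 120.

For norms $n,n'$ and product $r$ in these units, \eqref{eq:criterion}
becomes
\[
 (840-2r)^2\le(840-n)(840-n').
\]
For two of the $p_j$ this holds because $800\le840-n$ and $804\le808$.
For $p_i+p_j$ and $p_k$ with $k\notin\{i,j\}$ there are four cases:
\[
\begin{array}{c|cccc}
(n,n',r)&(120,32,40)&(112,32,38)&(112,40,40)&(100,40,40)\\\hline
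\text{left side}&577600&583696&577600&577600\\
\text{right side}&581760&588224&582400&592000
\end{array}
\]
If $k\in\{i,j\}$, then $r\ge50$ and $740^2<720\cdot800$. For two sums,
$r\ge78$ and $684<720$.
\end{proof}

\subsection{The count}

\begin{theorem}\label{thm:44}
For every $\Lambda$ and every $t_1,\dots,t_5\in\Lambda$ with Gram matrix
\eqref{eq:gram}, some ordering of $t_1,t_2,t_3$ gives
$\sum_{y\in C}f(y)\ge4506580$. Consequently $K(44)\ge4506580$.
\end{theorem}

We approximate the symmetrized indicator of $C$ by a polynomial of
degree ten. Its error is then controlled on extreme layers, where
Lemma~\ref{lem:layers} applies.

\begin{proof}
\emph{The domain.}
Let $X'=X\setminus\{\pm t_1,\pm t_2,\pm t_3\}$, and let $W$ consist of
the vectors $\pm t_i$ and $\pm(t_i+t_j)$ with $i\ne j$. By
Lemma~\ref{lem:layers}(1) for $w\in W$, the signatures of $X'$ lie in the
set $D$ defined by
\begin{gather*}
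 |y_1|,|y_2|,|y_3|\le3,\qquad |y_4|,|y_5|\le4,\qquad|\sigma|\le6,\\
 |y_i+y_j|\le5\quad(i\le3,\ j\ne i).
\end{gather*}
The group $\Gamma=S_3\times S_2\times\{\pm1\}$ preserves
\eqref{eq:gram}, $W$ and $D$. Table~\ref{tab:values} lists $D$ modulo
$\Gamma$.

If $w\in W$ and the fibre of $y$ satisfies $\ip xw=|w|^2/2$, then
subtracting $w$ maps it bijectively to the fibre of
$y-(\ip w{t_i})_i$. These translations and $\Gamma$ generate an
equivalence relation on $D$. Since $\Gamma$ preserves $W$, the
$\Gamma$-average $\bar f$ of $f$ is constant on each equivalence class.
No action of $\Gamma$ on $\Lambda$ is needed.

The set $C$ has six images under $\Gamma$. Let $\psi$ be the sum of their
indicators. It equals 2 on the orbit of $(10\bar1;0)$, equals 1 on the
orbits of $(100;1)$, $(200;0)$, $(20\bar1;1)$ and $(2\bar1\bar1;0)$, and
vanishes elsewhere.

\emph{The certificate.}
Let $P_0,P_1,P_2$ be the even symmetric polynomials in $y_1,y_2,y_3$
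defined in the appendix. They have degrees $10,8,6$. Put
\[
 \varphi=(P_0+P_1v^2+P_2v^4-v^6)/1152,
\]
and define $h$ by
\begin{align*}
 1152\,h(r,s,v)={}&-3411-5253r^2+4533s^2+1626r^4-306r^2s^2-312s^4\\
 &+(1200+396r^2-396s^2)v^2+24v^4.
\end{align*}
With $\{i,j,k\}=\{1,2,3\}$ in the first line, set
\begin{align*}
 g_6&=\sum_{i\le3}\ \sum_{\epsilon=\pm1:\ y_i=3\epsilon}
        h\bigl(1+\epsilon(y_j+y_k),\,y_j-y_k,\,v\bigr),\\
 g_8&=\#\{j\ge4:|y_j|=4\}\cdot
       \Bigl(3\sum_{i<k\le3}(y_i-y_k)^2+14(|\sigma|-3)^2\Bigr),\\
 g_{10}&=48\,\#\{(i,j):i\le3<j,\ |y_i+y_j|=5\},\\
 g_{12}&=134\cdot\mathbf1_{|\sigma|=6}.
\end{align*}
The \emph{slack}
\[
 \delta=\psi-\varphi+g_6+g_8+g_{10}+g_{12}
\]
is $\Gamma$-invariant. Substituting Table~\ref{tab:values} gives its total
on every class. The totals are recorded in Table~\ref{tab:slack}, and all
are nonnegative. Therefore
\begin{equation}\label{eq:slack}
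 \sum_{X'}\delta=\sum_{y\in D}\delta(y)\bar f(y)\ge0.
\end{equation}

\emph{The sums.}
By \eqref{eq:moments} and Table~\ref{tab:coeff}, the sums of $P_0$,
$P_1v^2$, $P_2v^4$ and $v^6$ over $X$ are
\[
 59205928320,\quad-53469561600,\quad37034496000,\quad10886400000.
\]
Hence $\sum_X\varphi=27677485$. Each of the six vectors outside $X'$ has
$\varphi=-5$, so $\sum_{X'}\varphi=27677515$. None of these six vectors
lies in an extreme layer used below.

On $A_{t_1}$ the arguments of $h$ are the products of $x$ with
$t_2+t_3+t_1/3$, $t_2-t_3$ and $t_4-t_5$. These vectors are perpendicular
to $t_1$ and to one another, and have norms $28/3$, $14$ and $20$.
Lemma~\ref{lem:layers}(2) gives $\sum_{A_{t_1}}h=62973$. There are six
such layers, so $\sum_{X'}g_6=377838$.

On $A_{-t_4}$ we have $\sigma=4-y_5\ge0$. Thus $|\sigma|-3$ is the product
of $x$ with $t_1+t_2+t_3+\frac34t_4$, which lies in $t_4^\perp$ and has
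norm $15/2$. The same holds, by symmetry, on the other three layers
occurring in $g_8$. Hence
\[
 \sum_{X'}g_8=4\cdot192\,\bigl(3\cdot3\cdot14+14\cdot\tfrac{15}2\bigr)
 =177408.
\]
Finally, $g_{10}$ involves twelve vectors of norm 10, and $g_{12}$ two
vectors of norm 12. So $\sum_{X'}g_{10}=48\cdot1200=57600$ and
$\sum_{X'}g_{12}\le134\cdot188=25192$.

Now \eqref{eq:slack} gives
\[
 \sum_{X'}\psi\ge27677515-377838-177408-57600-25192=27039477.
\]
One of the six images of $C$ therefore carries at least
$\lceil27039477/6\rceil=4506580$ vectors. As $f(-y)=f(y)$, we may take it
to be $C$ after reordering $t_1,t_2,t_3$. The bound on $K(44)$ follows
from Proposition~\ref{prop:exists}, Lemma~\ref{lem:ten} and
Theorem~\ref{thm:fibres}.
\end{proof}

\section{Tilted tails in dimensions 51--55}\label{sec:tails}

Put $\widehat X=X/\sqrt6$. For $k=3,\dots,7$, let $R\subset S^{k-1}$ be
the normalized root system $D_3,D_4,D_5,E_6,E_7$, respectively. Suppose
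that each pair $\pm u$ in $R$ is assigned a block
$B_u=B_{-u}\subset\widehat X$. The blocks are antipodal and pairwise
disjoint, and distinct members of a block have product at most $1/3$.
Let $U$ be their union.

The block lift \cite[Theorem 2.5]{yang} is the kissing configuration with
three parts: the \emph{equator} of points $(x,0)$ with
$x\in\widehat X\setminus U$; the \emph{caps}
$(\frac{\sqrt3}2x,\frac12u)$ with $u\in R$ and $x\in B_u$; and the
\emph{pure tails} $(0,u)$ with $u\in R$. It has $|X|+|U|+|R|$ points,
where $|R|=12,24,40,72,126$.

\begin{theorem}\label{thm:tails}
If $|U|\le10^6$, then $K(48+k)\ge|X|+|U|+\omega_k$, where
\[
 (\omega_3,\dots,\omega_7)=(14,26,74,234,350).
\]
\end{theorem}

Kamenetsky~\cite{kam} supplies blocks with $|U|=86312$, $172552$,
$287344$, $516238$ and $900182$. These give the five rows of
Table~\ref{tab:main}. We first find suitable vectors outside $U$.

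\begin{lemma}\label{lem:avoid}
Let $F\subset\widehat X$ have fewer than $|X|/4$ elements. For each
$(r,c)$ among $(2,0)$, $(3,\frac12)$, $(3,-\frac12)$ and $(4,-\frac13)$,
there are $r$ vectors in $\widehat X\setminus F$ with all mutual
products $c$.
\end{lemma}
\begin{proof}
It suffices to show that every vector lies in the same positive number
of such $r$-sets. A random one then meets $F$ with probability at most
$r|F|/|X|<1$.

Work in $X$. By \eqref{eq:moments}, each vector has product $0,1,2,3$
with exactly $23766960$, $12608784$, $1678887$, $36848$ others. This
settles $(2,0)$ and $(3,-\frac12)$.

Let $\ip xw=3$ with $x,w\in X$. Apart from $x$ and $w-x$, the members of
$A_w$ have products $\pm\frac12$ or $\pm\frac32$ with $x-w/2$, and the
two signs are equally frequent. The value of $c_{3,1}$ shows that exactly
1656 have product $\frac32$, that is, product 3 with $x$. This settles
$(3,\frac12)$.

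If $\ip x{x'}=-2$, then $w=x+x'$ has norm 8. The other members of $A_w$
have products $0$ or $\pm1$ with $x-w/2$. The value of $c_{4,1}$ shows
that exactly 1518 have product 0. The pairs $\{-z,z-w\}$ formed from
these members $z$ are precisely the completions of $x,x'$ to a set of
the last type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Put $m(t)=\max_{u\in R}\ip tu$. Consider a unit vector $(a,t)$ with
$a=\sum_jc_j\xi_j$ and all $\xi_j\in\widehat X\setminus U$. Since
$|\ip{\xi_j}x|\le1/2$ for $x\in U$, it is compatible with every cap if
\begin{equation}\label{eq:cap}
 \tfrac{\sqrt3}2\sum_j|c_j|+m(t)\le1.
\end{equation}
It is compatible with the equator if $|a|\le1/2$. For $k\le5$ we replace
the pure tails by $\omega_k$ mutually compatible points meeting both
conditions.

\emph{The case $k=3$.}
Here $R=\{(\pm e_i\pm e_j)/\sqrt2\}$. For any
$\xi\in\widehat X\setminus U$, take the fourteen points
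\[
 \tfrac15\bigl(2\xi,\ \pm\sqrt{21}\,e_i\bigr),\qquad
 \tfrac15\bigl(-\xi,\ \sqrt8\,(\pm1,\pm1,\pm1)\bigr).
\]
The left side of \eqref{eq:cap} is below $0.995$ for the first type and
below $0.974$ for the second. Products are at most $4/25$ and $9/25$
within the two types, and at most $(\sqrt{168}-2)/25<1/2$ between them.

\emph{The case $k=4$.}
Write $R=\{\pm e_i\}\cup\{\frac12(\pm1,\pm1,\pm1,\pm1)\}$. Choose
$\xi_1,\xi_2,\xi_3$ outside $U$ with mutual products $1/2$, and put
\[
 \alpha=\frac{2\sqrt3-\sqrt2}5,\qquad\beta=\frac{2+\sqrt2}4,\qquad
 \gamma=\frac{4+\sqrt6}{10}.
\]
Then $\alpha^2+2\gamma^2=1$, $\frac{\sqrt3}2\alpha+\gamma=1$ and
$\beta^2+(1-\beta)^2=3/4$. With $\{i,j,l\}=\{1,2,3\}$, take the $2+12+12$
points
\[
 (0,\pm e_4),\qquad\bigl(\alpha\xi_l,\ \gamma(\pm e_i\pm e_j)\bigr),\qquad
 \Bigl(-\tfrac{1-\beta}{\sqrt3}(\xi_j+\xi_l),\
 \pm\beta e_i\pm\tfrac12e_4\Bigr).
\]
All satisfy \eqref{eq:cap} with equality, and their products with
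$(0,\pm e_4)$ are at most $1/2$. The largest product within the second
type is $\alpha^2/2+\gamma^2=1/2$. Within the third type it is
$3/4-1/4=1/2$. Between these types it is
\[
 \beta\gamma-\tfrac{\sqrt3}2\alpha(1-\beta)=\beta+\gamma-1<0.499.
\]

\emph{The case $k=5$.}
Again $R=\{(\pm e_i\pm e_j)/\sqrt2\}$. Choose orthogonal $\xi_+,\xi_-$
outside $U$. Take the ten points $(0,\pm e_i)$ and the 64 points
\[
 \bigl(\pm\tfrac12\xi_\epsilon,\ \sqrt{3/20}\,s\bigr),\qquad
 s\in\{\pm1\}^5,\quad\epsilon=\textstyle\prod_is_i.
\]
Condition \eqref{eq:cap} holds because $\sqrt3/4+\sqrt{3/10}<1$. Two of
the 64 points have product $1/2$ if their sign vectors agree, $9/20$ if
these differ in one place, and at most $1/4+3/20$ otherwise. Their
products with $(0,\pm e_i)$ are at most $\sqrt{3/20}$.

\emph{The cases $k=6,7$.}
Now keep the pure tails. Let $Z$ be the set of normalized minimal vectors
of $E_k^*$. It is an antipodal kissing configuration of size 54 or 56,
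on which $m(z)=\kappa$ is $\sqrt{3/8}$ or $1/\sqrt3$, respectively.
Put $r=k-3$, and define acute angles by
\[
 \cos^2\theta=\frac{r-1}{2r},\qquad\phi=\frac\pi3-\theta.
\]
Then $\cos\theta<0.62$ and $\sin\phi<0.14$. By repeated use of
Lemma~\ref{lem:avoid}, choose pairwise disjoint $r$-sets
$S_z\subset\widehat X\setminus U$, one for each $z\in Z$, with mutual
products $-1/(r-1)$. For each $\xi\in S_z$, replace $(\xi,0)$ by the
\emph{high} point $(\xi\cos\theta,z\sin\theta)$ and the \emph{low} point
$(\xi\cos\phi,-z\sin\phi)$. This gains $r|Z|=162$ or $224$ points.

Both points are compatible with the remaining equator, since $\xi$ has
been removed from it. They are compatible with the pure tails because
$\kappa\sin\theta$ is $1/2$ or $\sqrt{5/24}$. For a high point, the left
side of \eqref{eq:cap} is $1$ or $\sqrt{9/32}+\sqrt{5/24}<0.99$. For a low
point it is below $0.96$.

Two high points, or two low points, with different $z$ have product at
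most $1/2$, because $\widehat X$ and $Z$ are kissing configurations. With
the same $z$, two high points have product
$\sin^2\theta-\cos^2\theta/(r-1)=1/2$, and two low points have a smaller
product. A high and a low point have product $\cos(\theta+\phi)=1/2$ if
they share $\xi$, and at most $\frac12\cos\theta+\sin\phi<1/2$ otherwise.
\end{proof}

\section{Code fibres in dimensions 37 and 38}\label{sec:codes}

Let $\mathcal B$ be a family of 8-subsets of $n$ coordinates, any two of
which meet in at most four places. The sparse layers of \cite{ers}
consist of the even sign patterns on the members of $\mathcal B$ and the
roots of $D_n$. After normalization they form a kissing configuration of
$128|\mathcal B|+2n(n-1)$ points. A nonzero vector $x$ makes an angle of
at least $\pi/3$ with all of them if
\begin{equation}\label{eq:flat}
 \Sigma_8(x)\le\sqrt2\,|x|,\qquad\Sigma_2(x)\le|x|/\sqrt2,
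\end{equation}
where $\Sigma_j(x)$ is the sum of the $j$ largest absolute values of its
entries. Lin~\cite[Theorem 2]{lin} gives $|\mathcal B|=2860$ for $n=37$
and $|\mathcal B|=3088$ for $n=38$.

\begin{theorem}\label{thm:codes}
We have $K(37)\ge508008$ and $K(38)\ge652028$.
\end{theorem}
\begin{proof}
The extended binary quadratic-residue code of length 48 is self-dual with
minimum distance 12~\cite{ms}. Choose twelve coordinates that are not the
support of a codeword. No nonzero dual word is supported there, so each
\emph{pattern} in $\F_2^{12}$ is the restriction of exactly 4096
codewords. The \emph{head} of a codeword is its $\pm1$ vector on the other
36 coordinates. Distinct codewords with patterns at distance $\ell$ have
heads with product at most $12+2\ell$.

We now choose centres in $\F_2^{12}$, each with a tail. Assign every
pattern within distance one of some centre to one such centre. For each
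codeword with that pattern, append the tail of the centre to its head.

For $n=38$ the centres are $000,100,110,111,011,001$, padded with zeros.
They cover $8+6\cdot9=62$ patterns. The $j$th tail is the vector in $\R^2$
of length 2 and argument $\pi/12+j\pi/3$, so all vectors have squared
length 40. Centres at cyclic distance $0,1,2,3$ have tail products
$4,2,-2,-4$, and their patterns have $\ell\le2,3,4,5$. All products are
therefore at most 20. Moreover $\Sigma_2<3$ and
\[
 \Sigma_8\le\max\{7+2\cos(\pi/12),\ 6+2\sqrt2\}<8.94<\sqrt{80},
\]
so \eqref{eq:flat} holds. The total is
$62\cdot4096+128\cdot3088+2812=652028$.

For $n=37$ use the padded centres $10,00,01$ with tails
$-\sqrt2,0,\sqrt2$. They cover $4+3\cdot10=34$ patterns. Squared lengths
are at least 36, and products are at most
$\max\{16+2,\ 18,\ 20-2\}=18$. Also $\Sigma_2<3$ and
$\Sigma_8\le7+\sqrt2<\sqrt{72}$. The total is
$34\cdot4096+128\cdot2860+2664=508008$.
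\end{proof}

Theorems~\ref{thm:45}, \ref{thm:44}, \ref{thm:tails} and~\ref{thm:codes}
together prove Theorem~\ref{thm:main}.

\section{Finite inputs and remaining cases}\label{sec:inputs}

Apart from classical facts, the proofs cite four inputs: identity
\eqref{eq:yang} with its witness $m=298$, Nebe's involution, Kamenetsky's
blocks, and Lin's two support families. The only new finite certificate
is the one printed in the appendix. Its arithmetic is exact and was
carried out without running a program; the tables include the
intermediate values needed to repeat it.

One would like to improve all nineteen entries of
\cite[Theorem 1.1]{yang}, and we have not done so. We make no claim in
dimensions 25, 27, 32--36, 39, 43, 49 or 50. In dimension 43 we found no
rank-five section for which Theorem~\ref{thm:fibres} appears to exceed
$2553792$. We also do not claim that the sections used in dimensions 44
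and 45 are the best possible.

\appendix
\section{The certificate for dimension 44}

Put
\[
 b_0=1,\quad b_1=y,\quad b_2=y^2,\quad b_3=\frac{y(y^2-1)}6,\quad
 b_4=\frac{y^2(y^2-1)}{12}.
\]
For a triple of indices $\lambda$, let $b_\lambda$ be the sum of
$b_i(y_1)b_j(y_2)b_k(y_3)$ over the distinct rearrangements $(i,j,k)$ of
$\lambda$. Table~\ref{tab:coeff} gives the coefficient of $b_\lambda$ in
each of $P_0,P_1,P_2$. Its last three columns follow from
\eqref{eq:moments}: under $\E$, the vector $(y_1,y_2,y_3)$ has covariance
$7I-J$, and $v$ is independent of it with variance 20.

Table~\ref{tab:values} evaluates the three polynomials on the domain, and
Table~\ref{tab:slack} gives the resulting slack. The equivalences in
Table~\ref{tab:slack} use only $\Gamma$ and translations by the
signatures of $t_1$, $t_5$ and $t_3+t_5$, which are
\[
 (6,-1,-1,-2,-2),\qquad(-2,-2,-2,-2,8),\qquad(-3,-3,4,-4,6).
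\]
For example, $(110;6)$ is the signature $(1,1,0,2,-4)$. Adding the
signature of $t_5$ gives $(-1,-1,-2,0,4)$, which lies in the orbit of
$(211;4)$. On these two orbits $\varphi$ equals $-20$ and $57$, while
$g_8=20$ and the other terms of $\delta$ vanish. Each orbit has twelve
elements, so the class has total slack $12(40-37)=36$.

\begin{table}[ht]
\centering\small
\caption{Coefficients and shell sums. Sums that are not needed are
omitted.}\label{tab:coeff}
\begin{tabular}{c|rrr|rrr}\toprule
$\lambda$&$P_0$&$P_1$&$P_2$&$\sum_Xb_\lambda$&$\sum_Xb_\lambda v^2/20$
&$\sum_Xb_\lambda v^4/1200$\\\midrule
000&$0$&$-64$&$20$&$52416000$&$6552000$&$786240$\\
200&$1575$&$-399$&$21$&$117936000$&$14152320$&$1632960$\\
110&$-1152$&$360$&$-18$&$-19656000$&$-2358720$&$-272160$\\
400&$-5148$&$1236$&$-66$&$11400480$&$1270080$&$136080$\\
310&$1629$&$-618$&$33$&$-7600320$&$-846720$&$-90720$\\
220&$-1998$&$438$&$-24$&$89631360$&$10342080$&$1149120$\\
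211&$1152$&$-360$&$18$&$-9434880$&$-1088640$&$-120960$\\
420&$6165$&$-1290$&$75$&$17720640$&$1905120$&$197280$\\
411&$-3168$&$648$&$36$&$-30240$&$0$&$360$\\
330&$-1908$&$24$&$192$&$-682080$&$-70560$&$-7020$\\
321&$-1917$&$366$&$48$&$-3931200$&$-423360$&$-43920$\\
222&$1494$&$-312$&$24$&$22135680$&$2459520$&$263520$\\
440&$-19656$&$3024$&$0$&$899640$&$90720$&\\
431&$3492$&$1584$&$0$&$-105840$&$-10080$&\\
422&$-4338$&$612$&$0$&$6320160$&$655200$&\\
332&$2088$&$1440$&$0$&$-352800$&$-35280$&\\
442&$12888$&$0$&$0$&$564480$&&\\
433&$41184$&$0$&$0$&$-11760$&&\\\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\small
\caption{The domain $D$ modulo $\Gamma$. For each triple, $v$ runs over
$0\le v\le v_*$ with $v\equiv v_*\pmod2$. The orbit has $o$ elements if
$v=0$ and $2o$ otherwise.}\label{tab:values}
\begin{tabular}{crrrrr|crrrrr}\toprule
$y_1y_2y_3$&$o$&$v_*$&$P_0$&$P_1$&$P_2$&
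$y_1y_2y_3$&$o$&$v_*$&$P_0$&$P_1$&$P_2$\\\midrule
$000$&1&8&$0$&$-64$&$20$& $222$&2&2&$154368$&$48728$&$6614$\\
$10\bar1$&6&8&$2304$&$-784$&$56$& $30\bar1$&12&6&$810$&$956$&$-10$\\
$2\bar1\bar1$&6&6&$1152$&$-424$&$38$& $300$&6&5&$-16713$&$3761$&$-187$\\
$20\bar2$&6&6&$0$&$-64$&$20$& $3\bar1\bar1$&6&5&$2385$&$-307$&$227$\\
$100$&6&7&$1575$&$-463$&$41$& $310$&12&4&$6930$&$-1828$&$146$\\
$11\bar1$&6&7&$225$&$-259$&$35$& $3\bar1\bar2$&12&4&$2250$&$2660$&$896$\\
$20\bar1$&12&7&$1575$&$-463$&$41$& $31\bar1$&12&5&$19665$&$-4339$&$155$\\
$21\bar2$&12&5&$981$&$-1099$&$119$& $30\bar2$&12&5&$-5355$&$-715$&$419$\\
$110$&6&6&$0$&$-64$&$20$& $31\bar2$&12&4&$12114$&$-8884$&$866$\\
$200$&6&6&$1152$&$-424$&$38$& $311$&6&3&$-2223$&$-4339$&$1523$\\
$21\bar1$&12&6&$0$&$-64$&$20$& $3\bar2\bar2$&6&3&$149103$&$14513$&$2669$\\
$22\bar2$&6&4&$0$&$-6376$&$806$& $32\bar1$&12&4&$25866$&$-19564$&$1844$\\
$111$&2&5&$225$&$-259$&$35$& $30\bar3$&6&4&$-235260$&$23816$&$2060$\\
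$210$&12&5&$225$&$-259$&$35$& $320$&12&3&$1395$&$-9799$&$2465$\\
$22\bar1$&6&5&$2979$&$-3319$&$341$& $32\bar2$&12&3&$-14715$&$-22411$&$3251$\\
$211$&6&4&$0$&$-1432$&$362$& $31\bar3$&12&3&$-76959$&$28061$&$3179$\\
$220$&6&4&$0$&$-2080$&$524$& $321$&12&2&$-21294$&$25676$&$6554$\\
$221$&6&3&$-4905$&$2945$&$1961$& $32\bar3$&12&2&$594180$&$60824$&$7496$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\small
\caption{The sum of $\delta$ over all signatures in each class. On every
orbit not shown, $\delta=0$.}\label{tab:slack}
\begin{tabular}{lr|lr}\toprule
Orbits in the class&Total&Orbits in the class&Total\\\midrule
$(300;v),(3\bar1\bar1;v)$, for $v=1$ or $3$&0&$(000;8),(222;2)$&284\\
$(310;v),(3\bar1\bar2;v)$, for $v=0$ or $2$&0&$(31\bar1;5),(30\bar2;5)$&1536\\
$(31\bar1;v),(30\bar2;v)$, for $v=1$ or $3$&0&$(311;1),(3\bar2\bar2;1)$&108\\
$(000;6)$&40&$(32\bar1;0),(30\bar3;0)$&1083\\
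$(22\bar2;2)$&132&$(32\bar1;2),(30\bar3;2)$&1734\\
$(30\bar1;4)$&216&$(321;0),(32\bar3;0)$&1590\\
$(31\bar2;2)$&264&$(21\bar1;6),(310;4),(3\bar1\bar2;4)$&1656\\
$(210;5)$&432&$(22\bar1;5),(300;5),(3\bar1\bar1;5)$&1536\\
$(21\bar2;5)$&480&$(11\bar1;7),(311;3),(3\bar2\bar2;3)$&168\\
$(110;6),(211;4)$&36&$(30\bar1;6),(32\bar1;4),(30\bar3;4)$&54\\
$(200;6),(220;4)$&24&$(10\bar1;8),(321;2),(32\bar3;2)$&1836\\
$(100;7),(221;3)$&36&$(320;1),(32\bar2;1),(31\bar3;1)$&4380\\
$(2\bar1\bar1;6),(22\bar2;4)$&228&$(20\bar1;7),(320;3),(32\bar2;3),(31\bar3;3)$&84\\
$(20\bar2;6),(31\bar2;4)$&312&&\\\bottomrule
\end{tabular}
\end{table}

\clearpage
\begin{thebibliography}{99}
\bibitem{splag} J.~H. Conway and N.~J.~A. Sloane,
\emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.
\bibitem{dsw} I. Dorofeev, X. Sun and C. Wang,
\emph{Optimal extensions of cross-sections: sphere packings in dimensions
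38 to 43}, arXiv:2607.20359.
\bibitem{yang} S. Yang et al.,
\emph{Large-scale autonomous discovery of kissing number constructions},
arXiv:2609.35051.
\bibitem{lin} Q. Lin,
\emph{New lower bounds for kissing numbers in dimensions 32--35 and
37--39}, arXiv:2611.03682.
\bibitem{kam} D. Kamenetsky,
\emph{Improved lower bounds for the kissing number in dimensions 49 to
61}, arXiv:2611.01906.
\bibitem{antipode} J.~H. Conway and N.~J.~A. Sloane,
\emph{The antipode construction for sphere packings},
Invent. Math. 123 (1996).
\bibitem{chen} Chen, Hu, Li, Wang and Wu,
\emph{New sphere packings from the antipode construction}, preprint, 2025.
\bibitem{cjkt} H. Cohn, Y. Jiao, A. Kumar and S. Torquato,
\emph{Rigidity of spherical codes}, Geom. Topol. 15 (2011).
\bibitem{ty} R. Takhanov and S. Yun,
\emph{New lower bounds for kissing numbers in dimensions 25--31},
arXiv:2609.21591.
\bibitem{ers} Y. Edel, E.~M. Rains and N.~J.~A. Sloane,
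\emph{On kissing numbers in dimensions 32 to 128},
Electron. J. Combin. 5 (1998), R22.
\bibitem{zl} V.~A. Zinov'ev and S.~N. Litsyn,
\emph{On shortening of codes}, Problems Inform. Transmission 20 (1984).
\bibitem{venkov} B.~B. Venkov,
\emph{Even unimodular extremal lattices},
Trudy Mat. Inst. Steklov. 165 (1984).
\bibitem{rankin} R.~A. Rankin,
\emph{The closest packing of spherical caps in $n$ dimensions},
Proc. Glasgow Math. Assoc. 2 (1955).
\bibitem{nebe} G. Nebe,
\emph{On automorphisms of extremal even unimodular lattices of dimension
48}, arXiv:1212.0865.
\bibitem{ms} F.~J. MacWilliams and N.~J.~A. Sloane,
\emph{The Theory of Error-Correcting Codes}, North-Holland, 1977.
\end{thebibliography}
\end{document}
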